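# An exact multiplier criterion and the sharp phase condition for non-sectorial Schrödinger operators on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tumanov developed a Weyl–Titchmarsh theory for $-y''+qy$ with complex $q$ under the condition $\operatorname{Re}p\ge C+\frac12|p'/p|$, $p=\sqrt q$. We replace this condition by a Riccati inequality that applies to every $q\in L^1_{\rm loc}$. We prove that the inequality is necessary and sufficient for the Fredholm property, and for compactness, to hold under all nonnegative perturbations of $q$. As an application, we show that only the phase of $q$ needs to be regular. We also find the exact relation between the speed of the phase and the opening of the sector under which Molchanov's compactness criterion holds.

## 1. Setting and known results

Let $q\in L^1_{\rm loc}[0,\infty)$ be complex-valued and let $\|\cdot\|$ be the norm of $L^2=L^2(0,\infty)$. Put
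$$\ell y=-y''+qy,\qquad D=\{y\in L^2:\ y,y'\in AC_{\rm loc}[0,\infty),\ \ell y\in L^2\}.$$
Fix a nonzero boundary form $U(y)=\gamma_0y(0)+\gamma_1y'(0)$. Let $L=L_U$ act as $\ell$ on $\{y\in D:U(y)=0\}$. Let $T=T_U(q)$ be the closure of its restriction to compactly supported functions. It is classical that $T^*$ is the complex conjugate of $L$.

The *definite case* is the case $T=L$. We write $\sigma_e(T)$ for the set of $\lambda$ such that $T-\lambda$ is not Fredholm. Domains carry the graph norm. *Molchanov's condition* is
$$\int_x^{x+d}|q|\to\infty\quad(x\to\infty)\qquad\text{for every }d>0.\tag{M}$$

The best previous results I know of are the following.

**(K1)** Tumanov [1] introduced *Condition A*: near infinity, $q$ is locally absolutely continuous, $q\notin(-\infty,0]$, and
$$\rho:=\operatorname{Re}p-\tfrac12|p'/p|\ge C>0,\qquad p=\sqrt q.$$
This weakens earlier hypotheses of Naimark and of Ishkin [4]. Let $\mathcal N$ be the set of $\lambda$ for which $q-\lambda$ satisfies Condition A. His main theorem says that if $\mathcal N\neq\emptyset$, then the definite case holds, there is a holomorphic Weyl solution on $\mathcal N$, and the spectrum in $\mathcal N$ is discrete. Under Condition A, he obtains a discrete spectrum if $|q|\to\infty$, and a compact resolvent if $\rho\to\infty$.

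**(K2)** In [2, Theorems 1–3], Tumanov proved that (M) is necessary for a compact resolvent, for every $q$. It is sufficient if $q$ eventually lies in a sector $\phi_1\le\arg(q-q_0)\le\phi_2$, where $-\pi<\phi_1\le\phi_2<\pi$ and $\phi_2-\phi_1<\pi$. It is not sufficient for opening $\pi$. The paper [3] extends the sectorial theory to distributional potentials.

**(K3)** For wider sectors $|\arg q|<\pi-\kappa$, [2, Theorem 4] assumes $q\in AC_{\rm loc}$, $|q|\ge1$ and $|q'|<4\delta\sin(\kappa/2)|q|^{3/2}$ with $\delta<1$. The resolvent is then compact if $|q|^{1/2}$ satisfies (M).

**(K4)** Krejčiřík, Raymond, Royer and Siegl [6], building on Almog and Helffer [5], work in any dimension. In our setting they assume $q\in C^1$ and
$$\operatorname{Re}q+\Phi\operatorname{Im}q-9\Phi'^2\ge\delta|q|-C,\qquad \Phi=\operatorname{Im}q/\sqrt{1+|q|^2},\quad\delta>0.$$
Their Dirichlet realisation has compact resolvent if $|q|\to\infty$.

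Multiplying the equation by a function to gain coercivity is an established idea [1, 5, 6, 7]. Bögli and Marletta [7] show that abstract operator multipliers can locate the approximate point spectrum exactly. Our first theorem determines exactly what scalar multipliers detect.

## 2. New results

### The exact criterion

Let $D_a(q)$ be the set of nonzero $y\in D$ with compact support in $(a,\infty)$. Put
$$d_a(q)=\inf_{y\in D_a(q)}\frac{\|\ell y\|}{\|y\|},\qquad s_a(q)=\inf_{V\ge0}d_a(q+V).$$
Throughout, $V$ ranges over nonnegative functions in $L^1_{\rm loc}[0,\infty)$.

On a compact interval $I$, consider the inequality
$$2\operatorname{Re}(wq)-|w|^2+h'-\frac{|w'+h|^2}{2\operatorname{Re}w}\ \ge\ M\quad\text{a.e.}\tag{R}$$
The unknowns are $w\in AC(I;\mathbb C)$ with $\operatorname{Re}w>0$, and $h\in AC(I;\mathbb R)$. Let $M_a(q)$ be the supremum of those $M\in\mathbb R$ for which (R) is solvable on every compact interval $I\subset(a,\infty)$.

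The quantities $d_a,s_a,M_a$ are nondecreasing in $a$. Denote their limits by $d_\infty,s_\infty,M_\infty$.

**Theorem 1.** *For every complex $q\in L^1_{\rm loc}[0,\infty)$ and every $a\ge0$,*
$$M_a(q)=s_a(q)^2.$$

The set that replaces $\mathcal N$ is $\mathcal S=\{\lambda:M_\infty(q-\lambda)>0\}$.

**Theorem 2.** *Let $q\in L^1_{\rm loc}[0,\infty)$.*

*(a) The set $\mathcal S$ is open, and $\mathbb C\setminus\mathcal S=\bigcup_{V\ge0}\sigma_e(T(q+V))$.*

*(b) Let $\lambda\in\mathcal S$. The definite case holds if and only if $\ell y=\lambda y$ has a solution outside $L^2$.*

*(c) Assume the definite case. For $\lambda\in\mathcal S$, the $L^2$ solutions of $\ell y=\lambda y$ are the multiples of one nonzero solution $\eta(x,\lambda)$. The functions $\eta,\eta'$ can be chosen jointly continuous and holomorphic in $\lambda\in\mathcal S$.*

*The spectrum of $L$ in $\mathcal S$ is discrete. It consists of the zeros of $W(\lambda)=U(\eta(\cdot,\lambda))$, and their orders are the algebraic multiplicities. At all other points of $\mathcal S$,*
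$$(L-\lambda)^{-1}f=\frac1{W(\lambda)}\Big(\eta\int_0^x\chi f+\chi\int_x^\infty\eta f\Big),\tag{1}$$
*where $\ell\chi=\lambda\chi$, $\chi(0)=-\gamma_1$ and $\chi'(0)=\gamma_0$. If $f\in L^2$ and $\int_0^\infty\eta(x,\lambda)f(x)\,dx=0$ throughout a component of $\mathcal S$, then $f=0$.*

*(d) The domain of $T(q+V)$ embeds compactly in $L^2$ for every $V\ge0$ if and only if $M_\infty(q)=\infty$. Then $\mathcal S=\mathbb C$, and in the definite case $L$ has compact resolvent.*

The last assertion of (c) is the closed-kernel property. In [1, Theorem 3] it is stated for $C^1$ potentials under additional sector, growth and gradient assumptions.

### Explicit conditions

For a locally absolutely continuous $\alpha:[x_0,\infty)\to(-\pi/2,\pi/2)$, put
$$B=\operatorname{Re}(e^{-i\alpha}q)-\frac{\alpha'^2}{4\cos\alpha}.$$

**Theorem 3.** *(a) Suppose $B\ge0$ a.e. and $b:=\operatorname{ess\,liminf}_{x\to\infty}B>0$. Then $s_\infty(q)\ge b$ and $\{|\lambda|<b\}\subset\mathcal S$.*

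*Put $c=\cos\alpha$, $\omega=\sqrt{cB}$ and $E=\exp(2\int_{x_0}^x\omega)$. The definite case holds if*
$$\int_{x_0}^\infty\min\{\sqrt{cE},\ cE/\omega\}\,dx=\infty,\tag{2}$$
*where $cE/0=\infty$. In particular it holds if $\int^\infty\sqrt{\cos\alpha}=\infty$.*

*(b) Suppose instead that $\sup|\alpha|<\pi/2$ and $B\ge\delta|q|-C$ for some $\delta>0$. Then the definite case holds and $L$ has nonempty resolvent set. The resolvent is compact if and only if (M) holds.*

If $q=|q|e^{2i\theta}$ with $\theta\in AC_{\rm loc}$ and $|\theta|<\pi/2$, we may take $\alpha=\theta$. When $\operatorname{Re}p\ge|\theta'|/2$, this gives
$$B=\frac{(\operatorname{Re}p)^2-\theta'^2/4}{\cos\theta}\ \ge\ |p|\Big(\operatorname{Re}p-\tfrac12|\theta'|\Big).\tag{3}$$
Compared with $\rho$, the derivative of $|p|$ has disappeared and a factor $|p|$ has been gained.

**Corollary 4.** *We have $\mathcal N\subset\mathcal S$, and $\mathcal N\ne\emptyset$ implies the definite case. Under Condition A, the resolvent of $L$ is compact if and only if $|q|\to\infty$.*

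Thus Theorem 2 contains the main theorem of [1], and the hypothesis $\rho\to\infty$ is replaced by a necessary and sufficient one.

Theorem 3(b) with constant $\alpha$ gives the sufficiency statement in (K2). With $\alpha=\arctan\Phi$ it covers the hypothesis of (K4), because then
$$B/\cos\alpha=\operatorname{Re}q+\Phi\operatorname{Im}q-\frac{\Phi'^2}{4(1+\Phi^2)}.$$

### The sharp threshold

For $K>0$ and $0\le\beta<\pi/2$, let $\mathcal P(K,\beta)$ be the class of $q\in L^1_{\rm loc}$ such that, near infinity,
$$q=|q|e^{2i\theta},\qquad\theta\in AC_{\rm loc},\qquad|\theta|\le\beta,\qquad|\theta'|\le K|q|^{1/2}\cos\theta.$$
No regularity or positivity of $|q|$ is required.

For $K\ge2$, let $A_K$ be the maximal solution of
$$\frac{dA}{d\theta}=\frac2K\,\frac{\sqrt{\cos A\,\cos(2\theta-A)}}{\cos\theta},\qquad A(0)=0,\tag{4}$$
in the region $|A|<\pi/2$, $|2\theta-A|<\pi/2$. It is odd, and we denote its interval of existence by $(-\beta_K,\beta_K)$. Since $A_2(\theta)=\theta$, we have $\beta_2=\pi/2$. Put $\beta_K=\pi/2$ for $K<2$ as well.

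**Theorem 5.** *(a) If $\beta<\beta_K$ and $q\in\mathcal P(K,\beta)$, then the definite case holds, and $L$ has compact resolvent if and only if (M) holds.*

*(b) If $\beta_K\le\beta<\pi/2$, then there is $q\in\mathcal P(K,\beta)$ with $|q|\to\infty$ and $0\in\sigma_e(T)$.*

*(c) For $K>2$ we have $\dfrac\pi4<\beta_K\le\dfrac{\pi K}{4(K-1)}<\dfrac\pi2$.*

The potentials in (K3) lie in $\mathcal P(2,(\pi-\kappa)/2)$. For $\beta=\pi/4$, that is for $\operatorname{Re}q\ge0$, every finite $K$ is admissible.

The constant $\frac12$ in the phase condition is optimal. Given $0<\gamma<\frac12$, apply (b) with $2<K<1/\gamma$. The resulting potential has $\operatorname{Re}p-\gamma|\theta'|\to\infty$ and nonempty essential spectrum.

**Example.** Let $g\ge0$ be any locally integrable function and let $\pi/4<\beta<\pi/2$. Put
$$q=ge^{2i\theta},\qquad\theta(x)=\beta\sin\Big(\cos\beta\int_0^x\sqrt g\Big).$$
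Then $q\in\mathcal P(2,\beta)$, so the resolvent is compact exactly when $g$ satisfies (M). If $g\to\infty$, the values of $q$ lie in no half-plane. If $g$ also has jumps arbitrarily far out, none of the sufficient conditions in (K1)–(K4) applies.

**Scope.** Theorem 2(a) and (d) characterise properties that are stable under adding $V\ge0$. They do not characterise compactness for a single arbitrary potential. We do not treat distributional potentials or higher dimensions.

## 3. Proof of Theorem 1

### The inequality $M_a\le s_a^2$

Let $y\in D_a(q+V)$ and $f=(\ell+V)y$. Suppose (R) holds on an interval containing $\operatorname{supp}y$. The function $G=2\operatorname{Re}(wy'\bar y)+h|y|^2$ satisfies
$$G'=2(\operatorname{Re}w)|y'|^2+2\operatorname{Re}\big((w'+h)y'\bar y\big)+\big(2\operatorname{Re}(w(q+V))+h'\big)|y|^2-2\operatorname{Re}(wf\bar y).$$
Complete the square in $y'$, and use $V\operatorname{Re}w\ge0$ and $2|wfy|\le|f|^2+|wy|^2$. This gives $G'\ge M|y|^2-|f|^2$. Integration yields $\|f\|^2\ge M\|y\|^2$.

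### The inequality $M_a\ge s_a^2$

Suppose (R) has no solution for some $M$ and some compact interval $I\subset(a,\infty)$. We must show that $s_a^2\le M$.

Let $\mathcal K$ be the cone of $w\in C^\infty(\mathbb R)$ with $\operatorname{Re}w\ge0$, and let $\mathcal K_+$ consist of those with $\operatorname{Re}w>0$. For $y\in H^1$ with compact support in $(a,\infty)$, put
$$t_w[y]=2\operatorname{Re}\int\big(w|y'|^2+w'y'\bar y+wq|y|^2\big)-\int|w|^2|y|^2.$$
This expression is concave in $w$. Let $X=\{y\in H_0^1(I):\|y\|=1\}$, with functions extended by zero.

**Step 1. For each $w\in\mathcal K_+$ there is $y\in X$ with $t_w[y]\le M$.**

Put $g=2\operatorname{Re}w$ and $v=\sqrt g\,\exp(-i\int\operatorname{Im}w'/g)\,y$. Then $|v'|^2=g|y'+\bar w'y/g|^2$, so
$$t_w[y]-M\|y\|^2=\int_I(|v'|^2+P|v|^2),\qquad gP=2\operatorname{Re}(wq)-|w|^2-\frac{|w'|^2}g-M.$$
If the claim fails, this form is positive on $H^1_0(I)\setminus\{0\}$. A nonzero real solution of $v''=Pv$ that vanishes at one endpoint then has no other zero in $I$. Adding two such solutions, one for each endpoint and with suitable signs, gives a solution $v_0>0$ on $I$. (This is Jacobi's criterion.)

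The function $k=v_0'/v_0$ satisfies $k'+k^2=P$. With $h=-gk$ we get
$$h'-\frac{|w'+h|^2}{g}=-gP-\frac{|w'|^2}g.$$
So (R) holds with equality, a contradiction.

**Step 2. Merging two functions.** *For compactly supported $y_1,y_2\in H^1$ there is $Y\in H^1$ with*
$$|Y|^2=|y_1|^2+|y_2|^2,\qquad Y'\bar Y=y_1'\bar y_1+y_2'\bar y_2,\qquad|Y'|^2\le|y_1'|^2+|y_2'|^2.$$

This is a one-dimensional version of the familiar convexity inequality for gradients, in which the current is also preserved. Let $u=|y_1|^2+|y_2|^2$ and $j=\operatorname{Im}(y_1'\bar y_1+y_2'\bar y_2)$. On each component of $\{u>0\}$ put $Y=\sqrt u\exp(i\int j/u)$, and put $Y=0$ elsewhere.

On $\{u>0\}$ the two identities are immediate, and the inequality follows from them by Cauchy–Schwarz. Since $Y$ is continuous and vanishes off that set,
$$|Y(x_2)-Y(x_1)|\le\int_{x_1}^{x_2}(|y_1'|^2+|y_2'|^2)^{1/2}\qquad(x_1<x_2).$$
Hence $Y\in H^1$ and all three relations hold a.e. It follows that
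$$t_w[Y]\le t_w[y_1]+t_w[y_2]\qquad\text{for all }w\in\mathcal K.\tag{5}$$

**Step 3. For $\varepsilon>0$ there is a single $y\in X$ with $t_w[y]\le M+\varepsilon$ for all $w\in\mathcal K$.**

We use Ky Fan's minimax argument [8]. For $w\in\mathcal K_+$ we have $t_w[y]\ge c_w\|y'\|^2-C_w$ on $X$, with $c_w>0$. The embedding $H_0^1(I)\subset C(I)$ is compact, so $X$ is weakly closed and $t_w$ is weakly lower semicontinuous on bounded sets. The sets $X_w=\{y\in X:t_w[y]\le M+\varepsilon\}$ are therefore weakly compact.

Suppose that $X_{w_1}\cap\dots\cap X_{w_n}=\emptyset$. Consider
$$Z=\{\xi\in\mathbb R^n:\ \text{there is }y\in X\text{ with }\xi_i\ge t_{w_i}[y]\text{ for all }i\}.$$
This set is convex, by (5) applied to $\sqrt\tau\,y_1$ and $\sqrt{1-\tau}\,y_2$. It misses the open orthant $\{\xi:\xi_i<M+\varepsilon\text{ for all }i\}$.

Separation gives $\tau_i\ge0$ with sum 1 such that $\sum\tau_it_{w_i}\ge M+\varepsilon$ on $X$. By concavity, $t_w\ge M+\varepsilon$ on $X$ for $w=\sum\tau_iw_i$. This contradicts Step 1.

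So all the sets $X_w$ have a common point $y$. The bound extends to $w\in\mathcal K$ by applying it to $w+1/n$.

**Step 4. Removing zeros.**

The equation $\ell\psi=0$ has a solution without zeros. Indeed, take independent solutions $\psi_1,\psi_2$. The range of the $C^1$ function $\psi_1/\psi_2$ on $\{\psi_2\ne0\}$ has planar measure zero. For $z$ outside this range, $\psi=\psi_1-z\psi_2$ has no zeros.

Choose a bounded open interval $J\supset I$ with $\bar J\subset(a,\infty)$. Let $e=\zeta\psi$, where $\zeta$ is smooth, positive on $J$ and zero elsewhere. Scale $\zeta$ so that $\|\ell e\|^2\le\varepsilon$. Then
$$t_w[e]=2\operatorname{Re}\int w\bar e\,\ell e-\|we\|^2\le\varepsilon.$$
Merge $y$ and $e$ by Step 2. The resulting $Y$ has no zeros in $J$, and
$$\|Y\|\ge1,\qquad t_w[Y]\le M+2\varepsilon\quad(w\in\mathcal K).\tag{6}$$
On each side of $I$, the function $Y$ is a unimodular constant times $e$.

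**Step 5. Producing a nonnegative measure.**

Taking $w=0$ in (6) shows that $M+2\varepsilon\ge0$. Let $m=\sqrt{M+2\varepsilon}$, and define a compactly supported distribution $\Gamma$ by
$$\langle\Gamma,w\rangle=\int\big(Y'(w\bar Y)'+qYw\bar Y\big).$$
Replace $w$ by $\tau w$ in (6) and optimise over $\tau>0$. This gives $\operatorname{Re}\langle\Gamma,w\rangle\le m\|w\bar Y\|$ on $\mathcal K$. Hence
$$N(\phi)=\inf_{w\in\mathcal K}\big(m\|\phi+w\bar Y\|-\operatorname{Re}\langle\Gamma,w\rangle\big)$$
is a sublinear functional on $L^2$ with $|N(\phi)|\le m\|\phi\|$.

By the real Hahn–Banach theorem there is $f\in L^2$ with $\|f\|\le m$ and $\operatorname{Re}\int f\phi\le N(\phi)$ for all $\phi$. Taking $\phi=-w\bar Y$, we see that $\mu=f\bar Y-\Gamma$ satisfies
$$\operatorname{Re}\langle\mu,w\rangle\ge0\qquad(w\in\mathcal K).$$
The cone $\mathcal K$ contains all purely imaginary test functions and all nonnegative ones. So $\mu$ is a finite nonnegative measure.

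By density, the identity $\mu=f\bar Y-\Gamma$ may be tested on $\phi/\bar Y$ with $\phi\in C_c^\infty(J)$. This gives $\ell Y+|Y|^{-2}Y\mu=f$ on $J$, in the sense of distributions.

Let $\nu$ be the restriction of $|Y|^{-2}\mu$ to $I$. It is a finite nonnegative measure. Off $I$, the distribution $\ell Y$ is a function of modulus $|\ell e|$. Put $\tilde f=f$ on $I$ and $\tilde f=\ell Y$ off $I$. Then
$$\ell Y+\nu Y=\tilde f\quad\text{on }(0,\infty),\qquad\|\tilde f\|^2\le M+3\varepsilon.$$

**Step 6. Smoothing the measure.**

Mollify $\nu$ to obtain smooth $V_n\ge0$, supported in $J$, that have the same mass as $\nu$ and converge to it weakly. Let $Y_n$ solve $(\ell+V_n)Y_n=\tilde f$ and vanish to the left of $J$. Then
$$(Y_n-Y)(x)=\int_a^x(x-t)(q+V_n)(Y_n-Y)\,dt+\int(x-t)_+Y(t)\,(V_n\,dt-d\nu).$$
The last term tends to zero pointwise and is uniformly Lipschitz in $x$, so it tends to zero locally uniformly. By Gronwall's inequality, $Y_n\to Y$ locally uniformly.

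To the right of $J$ we have $\ell Y_n=0$ and $Y=0$, so $Y_n\to0$ there locally in $C^1$. Take a smooth compactly supported $\xi$ equal to 1 near $\bar J$. For large $n$ we have $\xi Y_n\in D_a(q+V_n)$. Moreover $\xi Y_n\to Y$ and $(\ell+V_n)(\xi Y_n)\to\tilde f$ in $L^2$.

Thus $s_a^2\le M+3\varepsilon$. Letting $\varepsilon\to0$ finishes the proof. ∎

## 4. Proof of Theorem 2

By variation of constants and the Arzelà–Ascoli theorem, restriction $D\to C^1[0,x_1]$ is compact for every $x_1$. In particular, multiplication by a smooth function with compactly supported derivative is continuous on $D$.

Suppose $d_a(q)>0$. Apply the definition of $d_a$ to $\zeta y$, where $\zeta=0$ on $[0,a+1]$ and $\zeta=1$ on $[a+2,\infty)$. Passing to the closure gives
$$\|y\|_{L^2(a+2,\infty)}\le d_a(q)^{-1}\big(\|\ell y\|+C_0\|y\|_{H^1(a,a+2)}\big),\qquad y\in D(T),\tag{7}$$
with an absolute constant $C_0$.

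The first two parts of the next lemma are a form of Glazman's decomposition principle.

**Lemma 6.**

1. *$T$ is Fredholm if and only if $d_\infty(q)>0$.*
2. *$D(T)$ embeds compactly in $L^2$ if and only if $d_\infty(q)=\infty$.*
3. *$s_\infty(q)=\min_{V\ge0}d_\infty(q+V)$.*

*Proof.* If $d_\infty>0$, then (7) and local compactness show that $T$ has closed range and finite-dimensional kernel. Also $\dim\ker T^*\le1$, so $T$ is Fredholm.

If $d_\infty=\infty$ and $y_n\to0$ weakly in $D(T)$, then (7) gives $\limsup\|y_n\|\le\sup\|\ell y_n\|/d_a$ for all large $a$. Hence $\|y_n\|\to0$.

If $d_\infty<\infty$, there are unit vectors $y_n$, with disjoint compact supports tending to infinity, such that $\|\ell y_n\|\le d_\infty+1/n$. This proves the converses in parts 1 and 2.

For part 3, the inequality $d_\infty(q+V)\ge s_\infty(q)$ is clear. If $s_\infty<\infty$, choose $V_n\ge0$ and unit vectors $y_n$ with supports as above such that $\|(\ell+V_n)y_n\|\le s_\infty+1/n$. Put $V=V_n$ on $\operatorname{supp}y_n$ and $V=0$ elsewhere. Then $d_\infty(q+V)\le s_\infty(q)$. ∎

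**Parts (a) and (d)** follow from Theorem 1, Lemma 6 and the bound $|s_a(q-\lambda)-s_a(q-\lambda')|\le|\lambda-\lambda'|$. The last assertion of (d) also needs a nonempty resolvent set, which (c) provides.

**Part (b).** Suppose a solution of $\ell y=\lambda y$ is not in $L^2$. Choose a boundary form $U'$ that annihilates it. Then $L_{U'}-\lambda$ is injective, so $T_{U'}-\lambda$ has dense range. The range is closed by (a). An injective extension of a surjective operator equals that operator. Therefore $T_{U'}=L_{U'}$, and $L_{U'}-\lambda$ is invertible.

It follows that every $y\in D$ vanishing near 0 is a graph limit of compactly supported functions. After multiplication by a fixed cutoff, these also vanish near 0. Hence $T_U=L_U$ for every $U$.

Conversely, for $y,z\in D$, Green's formula shows that $\lim_{x\to\infty}(yz'-y'z)$ exists and is continuous in the graph norms. It therefore vanishes for $y\in D(T)$. In the definite case, cutting off near 0 shows that any two $L^2$ solutions have zero Wronskian. So not all solutions lie in $L^2$.

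**Part (c).** *The Weyl solution.* Given $\lambda_0\in\mathcal S$, choose $U'$ as above, so that $L_{U'}-\lambda_0$ is invertible. Take $e\in D$ with $U'(e)=1$. Then
$$e-(L_{U'}-\lambda)^{-1}(\ell-\lambda)e$$
is a nonzero $L^2$ solution, holomorphic near $\lambda_0$ with values in $D$. By (b) it is unique up to a factor.

Its Cauchy data therefore define a holomorphic map $\mathcal S\to\mathbb{CP}^1$. By Weierstrass's theorem, this map is represented by two holomorphic functions without common zeros. We take them as the Cauchy data of $\eta$.

For $\lambda\in\mathcal S$, the operator $L-\lambda$ is Fredholm. Its index is zero because its adjoint is its complex conjugate. So it is invertible exactly when $W(\lambda)\ne0$. Formula (1) is checked directly for compactly supported $f$ and extends by continuity.

*Discreteness.* We must exclude $W\equiv0$ on a component of $\mathcal S$. Fix $\lambda_0\in\mathcal S$ and $a$ with $s_a(q-\lambda_0)>0$. For $t\ge0$ we have $s_a(q-\lambda_0+t)\ge s_a(q-\lambda_0)$. So the ray $\lambda_0-[0,\infty)$ lies in $\mathcal S$.

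Let $y\in D(L)$ and $f=(L-\lambda_0+t)y$. For a real smooth compactly supported $\xi$ equal to 1 near 0,
$$\operatorname{Re}\int\xi^2f\bar y=\operatorname{Re}\big(y'(0)\overline{y(0)}\big)+\|(\xi y)'\|^2-\|\xi'y\|^2+\int\big(\operatorname{Re}(q-\lambda_0)+t\big)|\xi y|^2.$$
The boundary term and the term containing $q$ are bounded by $C\sup|\xi y|^2$, and hence by $\frac12\|(\xi y)'\|^2+C'\|\xi y\|^2$. So for large $t$,
$$\|(\xi y)'\|^2+t\|\xi y\|^2\le C(\|f\|^2+\|\xi'y\|^2).$$
Use this first with $\xi=1$ on $[0,a+3]$. Then use it with $\xi=1$ on $[0,a+2]$ and $\operatorname{supp}\xi\subset[0,a+3]$. Together these give
$$\|y\|^2_{H^1(0,a+2)}\le C(\|f\|^2+t^{-1}\|y\|^2).$$
Combining this with (7) for $q-\lambda_0+t$, we obtain
$$\|y\|\le C\|(L-\lambda_0+t)y\|\qquad(t\ge t_0),\tag{8}$$
with $C$ independent of $t$. Thus $W(\lambda_0-t)\ne0$ for large $t$, and the zeros of $W$ are isolated.

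By (1), tested on compactly supported functions, the order of a pole of the resolvent equals the order of the zero of $W$. The eigenspaces are one-dimensional, so this order is the algebraic multiplicity.

*The closed-kernel property.* We follow the Phragmén–Lindelöf argument of [1], now using (8). Suppose $\int\eta f=0$ on the component containing $\lambda_0$. By (1), $(L-\lambda)^{-1}f$ has zero Cauchy data at the resolvent points of that component. So it equals the solution $y(x,\lambda)$ of $(\ell-\lambda)y=f$ with zero Cauchy data.

This solution is entire in $\lambda$. Gronwall's inequality gives $|y(x,\lambda)|\le Ce^{x_1|\operatorname{Im}\sqrt\lambda|}$ on each interval $[0,x_1]$. For $\phi\in L^2(0,x_1)$, the entire function $\int y(x,\lambda)\phi(x)\,dx$ therefore has order at most $1/2$. By the same bound and (8), it is bounded on the whole line $\lambda_0+\mathbb R$.

By Phragmén–Lindelöf in both half-planes, it is constant. So $y$ does not depend on $\lambda$, and $(\ell-\lambda)y=f$ forces $y=0$ and $f=0$. ∎

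## 5. Proofs of Theorem 3 and Corollary 4

Put $c=\cos\alpha$, $v=e^{i\alpha/2}\sqrt c\,y$ and $F=\operatorname{Re}(e^{-i\alpha}y'\bar y)$. We have
$$v'=e^{i\alpha/2}\sqrt c\,\Big(y'+\frac{i\alpha'e^{i\alpha}}{2c}\,y\Big).$$
Expanding $|v'|^2$ gives the identity in (9) below. Replacing $y'$ by the bracket does not change $F$, which gives the inequality:
$$F'+\operatorname{Re}(e^{-i\alpha}\bar y\,\ell y)=|v'|^2+B|y|^2,\qquad cF^2\le|v'|^2|y|^2.\tag{9}$$

**Proof of Theorem 3(a).** Adding $V\ge0$ to $q$ increases $B$. Integrating (9) for $y\in D_a(q+V)$ with $a\ge x_0$ gives $\|(\ell+V)y\|\,\|y\|\ge\int B|y|^2$. So $s_\infty(q-\lambda)\ge b-|\lambda|$, which proves the first assertions.

For definiteness, let $\ell y=0$ with $y(x_0)=1$ and $y'(x_0)=e^{i\alpha(x_0)}$. By (9), $F\ge1$ on $[x_0,\infty)$. Thus $u=|y|^2>0$ and $F'\ge cF^2/u+Bu$. The quotient $R=F/E$ satisfies
$$\frac{R'}R\ge\frac{cF}u\Big(1-\frac{\omega u}{cF}\Big)^2\ge0,\qquad R\ge1.$$
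On the set $\Sigma=\{\omega u\le cF/2\}$ this gives $(-1/R)'\ge cE/(4u)$. Hence $\int_\Sigma cE/u\le4$, and Cauchy–Schwarz gives $\int_\Sigma\sqrt{cE}\le2\|y\|$. Off $\Sigma$ we have $cE/\omega\le cF/\omega<2u$.

So the integral in (2) is at most $2\|y\|+2\|y\|^2$. If it diverges, then $y\notin L^2$, and Theorem 2(b) applies.

Finally, where $\omega\le\sqrt{cE}$, the integrand in (2) is at least $\sqrt c$. Elsewhere $\sqrt c\le\omega E^{-1/2}=-(E^{-1/2})'$, which is integrable. So $\int\sqrt c=\infty$ implies (2). ∎

**Proof of Theorem 3(b).** Let $c_0=\inf c>0$. For a large constant $t$, the function $B$ belonging to $q+t$ is at least $\delta|q|+1$. Part (a) and Theorem 2 give definiteness and a nonempty resolvent set. The necessity of (M) is [2, Theorem 1], quoted in (K2).

Assume (M). For $y\in D_a(q)$ with $a\ge x_0$, identity (9) gives
$$\|(\ell+t)y\|\,\|y\|\ge\int(|v'|^2+\delta|q||v|^2),$$
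and $\|v\|^2\ge c_0\|y\|^2$. On an interval $J$ of length $d$, comparison with the minimum of $|v|$ gives
$$\int_J|v|^2\le2d^2\int_J|v'|^2+\frac{2d}{\int_J|q|}\int_J|q||v|^2.$$
For large $a$, every such $J\subset[a,\infty)$ has $\int_J|q|\ge1/(\delta d)$. Summing over a partition gives $c_0\|y\|\le2d^2\|(\ell+t)y\|$. Since $d$ is arbitrary, $d_\infty(q)=\infty$. Lemma 6 gives compactness. ∎

**Proof of Corollary 4.** Assume Condition A and take $\alpha=\theta=\arg p$. Since $|\theta'|\le|p'/p|$, (3) gives $B\ge\rho|p|\ge C|p|\ge C^2$. So $0\in\mathcal S$.

Write $p'/p=\tau+i\theta'$, where $\tau=(\log|p|)'$. Then
$$\omega^2=(\operatorname{Re}p)^2-\theta'^2/4=\rho^2+\rho|p'/p|+\tau^2/4\ge\tau^2/4.$$
Hence $E\ge|p|/|p(x_0)|$, and
$$|p(x_0)|\,cE\ge\operatorname{Re}p\ge\max(C,\omega).$$
The integrand in (2) is therefore bounded below by a positive constant, and the definite case holds. Applying this to $q-\lambda$ proves the assertions about $\mathcal N$.

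If $|q|\to\infty$, then $B\to\infty$, and Theorem 2(d) gives compactness.

Conversely, Condition A gives $|(1/p)'|\le2$. If $|q|$ is bounded along a sequence tending to infinity, it is therefore bounded on intervals of a fixed length around these points. Then (M) fails, and by (K2) the resolvent is not compact. ∎

## 6. Proof of Theorem 5

**Part (c).** We have $\cos A\cos(2\theta-A)=\cos^2\theta-\sin^2(\theta-A)$. So for $K>2$, equation (4) gives $0<A_K'\le2/K<1$. For $0<\theta<\beta_K$ it follows that
$$(2-2/K)\theta\le2\theta-A_K(\theta)<\pi/2,$$
which proves the upper bound.

The limit $A_K(\beta_K)$ lies in $(0,\beta_K)$. The maximal solution must reach the boundary of the region, so
$$A_K(\beta_K)=2\beta_K-\pi/2.\tag{10}$$
In particular $\beta_K>\pi/4$.

**Part (a).** By continuous dependence on the parameter in (4), there is $K'>\max(K,2)$ such that $A_{K'}$ exists on $[-\beta,\beta]$. Put $\alpha(x)=A_{K'}(\theta(x))$. Both $\cos\alpha$ and $\cos(2\theta-\alpha)$ are bounded below by positive constants. By (4),
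$$\alpha'^2\le4(K/K')^2|q|\cos\alpha\cos(2\theta-\alpha).$$
Hence $B\ge(1-(K/K')^2)|q|\cos(2\theta-\alpha)\ge\delta|q|$ for some $\delta>0$. Theorem 3(b) applies.

**Part (b).** Here $K>2$, and it suffices to treat $\beta=\beta_K$. Write $A=A_K$.

*Step 1. An extremal potential on an interval.* On $(-\beta,\beta)$ define positive even functions $z$ and $r$ by
$$z^2=\frac{\cos(2\theta-A)}{\cos A},\qquad\frac{d\log r}{d\theta}=-\frac{z^{-1}\sin(2\theta-A)+z\sin A}{K\cos\theta},\qquad r(0)=1.$$
By (10) and $1<(2\theta-A)'<2$, the function $z$ is comparable to $(\beta-|\theta|)^{1/2}$. So $1/z$ is integrable, and $r$ extends to a positive continuous function on $[-\beta,\beta]$. Put $r_*=r(\pm\beta)$.

Introduce the variable $x$ by
$$dx=-\frac{z\,d\theta}{Kr\cos\theta},\qquad x=0\text{ at }\theta=\beta.$$
Then $\theta(x)$ is absolutely continuous and decreases from $\beta$ to $-\beta$ on a finite interval $[0,x_1]$. Put
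$$Q=(r/z)^2e^{2i\theta},\qquad m=ire^{iA}.$$
Then $\theta'=-K|Q|^{1/2}\cos\theta$ and $\inf|Q|>0$. Also
$$\int_0^{x_1}|Q|\,dx=\int_{-\beta}^\beta\frac{r\,d\theta}{Kz\cos\theta}<\infty.$$

By (4), $dA/dx=-2r\cos A$. Differentiating with respect to $x$, we find
$$\frac{m'}m=\frac r{z^2}\sin(2\theta-A)+r\sin A-2ir\cos A=\frac Qm-m.$$
So $y=\exp\int_0^xm$ solves $y''=Qy$. By (10),
$$y'(0)=r_*e^{2i\beta}y(0),\qquad y'(x_1)=-r_*e^{-2i\beta}y(x_1).\tag{11}$$

*Step 2. A periodic potential.* For $0<\varepsilon\le1$, extend $Q$ by the constant $r_*e^{2i\beta}/\varepsilon$ on $[-\varepsilon,0]$ and by $r_*e^{-2i\beta}/\varepsilon$ on $[x_1,x_1+\varepsilon]$. The phase stays continuous and is constant on the new pieces.

Consider the solution of $-y''+Qy=\lambda y$ with Cauchy data $(1,0)$ at $-\varepsilon$. Let $\Delta_\varepsilon(\lambda)$ be its derivative at $x_1+\varepsilon$. As $\varepsilon\to0$, the transfer matrices across the two new pieces converge, locally uniformly in $\lambda$, to
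$$\begin{pmatrix}1&0\\r_*e^{\pm2i\beta}&1\end{pmatrix}.$$
So $\Delta_\varepsilon$ converges locally uniformly to the characteristic function $\Delta_0$ of the boundary value problem (11).

By Step 1, $\Delta_0(0)=0$. Also $\Delta_0\not\equiv0$, because the form of that problem is coercive for large negative $\lambda$. By Hurwitz's theorem, $\Delta_\varepsilon$ has zeros $\lambda_\varepsilon\to0$.

Reflect the potential and the corresponding Neumann eigenfunction evenly and repeatedly in the endpoints. We obtain a periodic $Q_\varepsilon\in\mathcal P(K,\beta)$ and a nonzero periodic $C^1$ solution $y_\varepsilon$ of
$$-y_\varepsilon''+Q_\varepsilon y_\varepsilon=\lambda_\varepsilon y_\varepsilon.$$
Moreover $|Q_\varepsilon|\ge c_1>0$, with $c_1$ independent of $\varepsilon$.

*Step 3. Scaling and concatenation.* Choose $\varepsilon_n$ with $n^2|\lambda_{\varepsilon_n}|\le1/n$. The scaling $Q(x)\mapsto n^2Q(nx)$ preserves the inequalities defining $\mathcal P(K,\beta)$.

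Build $q$ from consecutive blocks of length at least 1. The $n$-th block is a translate of $N_n$ whole periods of $n^2Q_{\varepsilon_n}(nx)$, beginning and ending with phase $\theta=\beta$. Then $q\in\mathcal P(K,\beta)$ and $|q|\to\infty$.

Let $y_n$ be the corresponding translate of $y_{\varepsilon_n}(nx)$. Let $\xi_n$ be a fixed smooth bump function, dilated to fit the $n$-th block. For fixed $n$, periodicity gives
$$\frac{\|2\xi_n'y_n'+\xi_n''y_n\|}{\|\xi_ny_n\|}\to0\qquad(N_n\to\infty).$$
Choose $N_n$ so that this ratio is at most $1/n$. Then $\|\ell(\xi_ny_n)\|\le(2/n)\|\xi_ny_n\|$. Thus $d_\infty(q)=0$, and Lemma 6 gives $0\in\sigma_e(T)$. ∎
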